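# Compact logarithmic complex spaces form an analytic Artin stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo proved that compact fine log complex spaces, and morphisms between them, have semi-universal deformations. We prove that they form an analytic Artin stack. This holds over any fine log base and for any finitely presented diagram of such spaces. In particular, the semi-universal family is versal at every nearby point. The main tool is a generalization of Douady's theorem on spaces of maps: the maps from a proper flat family of complex spaces to an arbitrary analytic Artin stack form an analytic Artin stack.

## 1. Introduction

### Known results

Douady [D2] and Grauert [Gr] proved that every compact complex space has a semi-universal deformation. Bingener [Bi] and Flenner [Fl] proved openness of versality for these deformations.

In log geometry, F. Kato [KF] constructed formal hulls for log smooth deformations. Analytic families have been obtained in particular situations by approximation; see Ruddat–Siebert [RS] and Engel [En]. The strongest general analytic result known to me is Caputo's [Ca]: compact fine log complex spaces, and morphisms between them, have semi-universal deformations. That construction assumes that $\overline{\mathcal M}^{gp}$ is torsion free [Ca, §1.1], and it proves versality only at the base point. Its parameter spaces have trivial log structure, although the theorem on morphisms also applies to a morphism to a log point.

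In algebraic geometry, mapping stacks with proper flat source are algebraic for quasi-separated targets locally of finite presentation with affine stabilizers (Hall–Rydh [HR]). In analytic geometry, the known cases include:

- targets that are complex spaces [D1, Po];
- special moduli problems, such as deformations of vector bundles [FK];
- analytifications of suitable algebraic sources and targets ([HP], and [Wa] in the non-archimedean case).

The derived representability theorems [PY, Sa] assume that the underlying classical stack is already representable.

### New results

Complex spaces need not be reduced or Hausdorff. Proper maps are separated. An *Artin stack* is a stack in groupoids on complex spaces whose diagonal is representable and which receives a smooth surjection from a complex space.

Fix a morphism $Y\to\Sigma$ of fine log complex spaces, with no compactness assumption. Fix also a category $\mathsf D$ with finitely many objects, generating arrows and relations. Underlining denotes the underlying complex space. For $T\to\underline\Sigma$, let $Y_T$ be $\underline Y\times_{\underline\Sigma}T$ with the log structure pulled back from $Y$.

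A *family over a complex space $T$* consists of a map $T\to\underline\Sigma$ and a functor $d\mapsto X_d$ from $\mathsf D$ to fine log spaces over $Y_T$, such that each $\underline X_d\to T$ is proper and flat. These families form a stack $\mathfrak M(\mathsf D,Y/\Sigma)$.

**Theorem A.** *The stack $\mathfrak M(\mathsf D,Y/\Sigma)$ is an Artin stack.*

A family $\xi$ over $W$ is *versal at $w$* if it has the following property. Given a family $\eta$ over a germ $(T,0)$, a closed subgerm $T'$, a map $h:(T',0)\to(W,w)$ and an isomorphism $\eta|_{T'}\cong h^*\xi$, both the map and the isomorphism extend to $T$. It is *semi-universal at $w$* if, in addition, $T_wW$ maps bijectively to the set of classes of first-order deformations of $\xi_w$.

**Corollary B.** *Every point of $\mathfrak M(\mathsf D,Y/\Sigma)$ has a semi-universal deformation that is versal at every point of its base. In any family, the set of points of versality is open.*

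Caputo's two main theorems are the existence statement for $Y=\Sigma$ a point with trivial log structure, and $\mathsf D=\bullet$ or $\mathsf D=(\bullet\to\bullet)$. To my knowledge, Theorem A and openness of versality are new already in these two cases. We also remove the torsion hypothesis and allow all log bases and all finitely presented diagrams.

**Corollary C.** *Proper, integral, log smooth families form an open substack of $\mathfrak M(\bullet,\Sigma/\Sigma)$. Hence they form an Artin stack, and Corollary B holds for them.*

These results follow from a theorem that does not mention log structures, and which I also believe to be new.

**Theorem D.** *Let $X\to S$ be a proper flat map of complex spaces and let $\mathcal Y$ be any Artin stack. Then the stack*
$$\operatorname{Map}_S(X,\mathcal Y):\ (T\to S)\longmapsto \mathcal Y(X\times_ST)$$
*is an Artin stack.*

No algebraicity, separation or stabilizer hypothesis is needed. On the other hand, integrality of the log structures cannot be dropped in Theorem A.

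**Proposition E.** *Among coherent log structures, the standard log point has no complete deformation.*

We do not treat the non-coherent log structures of [RS].

**Method and credit.** We describe maps to $\mathcal Y$ by cocycles, which form a Banach analytic germ. A nonlinear Cartan lemma replaces each cocycle by an isomorphic one defined on larger sets, and this gives a compact map. Its fixed locus is finite dimensional. After adding finitely many parameters, a Fredholm argument shows that the fixed locus is versal at all its points.

Gaining compactness from extendable data is the idea of Douady [D2] and Forster–Knorr [FK]. The arguments on boxes adapt the classical attaching lemmas of Cousin and Cartan [GR]. The stack of log structures is due to Olsson [Ol].

## 2. Quoted results and first consequences

The letter $A$ always denotes a local Artinian $\mathbb C$-algebra with residue field $\mathbb C$. The *centre* of an $A$-point is its underlying $\mathbb C$-point. A *small extension* is a surjection $A'\to A$ with one-dimensional kernel $\mathbb C\epsilon$. A map of complex spaces is smooth if and only if it has the lifting property for small extensions.

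Besides standard facts such as Cartan's Theorem B, we use three results. For compact $K\subset\mathbb C^n$, let $B(K)$ be the Banach space of continuous functions on $K$ that are holomorphic in the interior $K^\circ$.

**(Q1) Privileged neighbourhoods** [D1, §7]. Let $\mathcal O^{n_\bullet}$ be a finite free resolution of a coherent sheaf on an open set $D\subset\mathbb C^n$. Every point of $D$ has arbitrarily small neighbourhoods $K$, products of compact convex subsets of $\mathbb C$, such that $B(K)^{n_\bullet}$ is exact in positive degrees and all its differentials have closed complemented images. Such a $K$ is called *privileged*.

**(Q2) Spaces of sections** [D1, Po]. Let $X\to T$ be proper and flat and let $Y\to X$ be holomorphic, all spaces being Hausdorff. The functor sending $T'\to T$ to the set of sections of $Y_{T'}\to X_{T'}$ is representable. It is an open subspace of the relative Douady space of $Y/T$.

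**(Q3) Versal families** [D2, Gr, Bi, Fl]. Every compact complex space is a fibre of a proper flat family that is formally versal at every point of its base. Formal versality is the property in §1 for Artinian $T$.

**Lemma 2.1.** *(Q2) holds without the Hausdorff assumption.*

*Proof.* The functor is a sheaf, so we may assume that $T$, and hence $X$, is Hausdorff. By properness, the sections with image in a given open subset of $Y$ form an open subfunctor. It therefore suffices to find a Hausdorff open neighbourhood of the image of any section $\sigma$ over a fibre $X_t$.

Write $q:Y\to X$. Choose finitely many compact sets $C_i\subset X$ whose interiors cover $X_t$, and Hausdorff open sets $Y_i\supset\sigma(C_i\cap X_t)$. The set
$$q^{-1}\Big(\bigcup_i C_i^\circ\Big)\setminus\bigcup_i\big(q^{-1}(C_i)\setminus Y_i\big)$$
is open and contains $\sigma(X_t)$. Two of its points either have different images in $X$ or lie in a common $Y_i$. So it is Hausdorff. ∎

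Thus morphisms between two proper flat families are representable. So are isomorphisms, which are pairs of mutually inverse morphisms, because complex spaces have finite limits. By (Q3), *the stack $\mathfrak C$ of proper flat families of complex spaces is Artin*.

An isomorphism between two objects of $\mathcal Y(X_T)$ is a section of their Isom space over $X_T$. So Lemma 2.1 also shows that *the diagonal of $\operatorname{Map}_S(X,\mathcal Y)$ is representable*. Sections 3–5 construct an atlas.

## 3. Analysis with Banach parameters

### 3.1 Parameter spaces

For a Banach space $E$, put $E(A)=E\otimes A$. A holomorphic map on an open subset of $E$ acts on the $A$-points centred there by its Taylor expansion.

A *parameter space* is a subfunctor $M$ of $A\mapsto Y(A)\times E(A)$, where $Y$ is a complex space and $E$ is a Banach space. Give $M(\mathbb C)$ the induced topology. An open subset defines the subfunctor of all points centred in it.

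A *holomorphic map* of parameter spaces is a natural transformation that is locally induced by a holomorphic map of open subsets of Banach spaces, after embedding the complex spaces locally in number spaces. Between complex spaces this is the usual notion, by Krull's intersection theorem. Fibre products exist, and holomorphic maps glue over open covers.

A germ is *analytic* if it is the zero functor of a holomorphic map between Banach spaces. A holomorphic map of germs is *compact* if it is induced by an ambient map with relatively compact image. By Cauchy's formula, the derivative of that ambient map is a compact operator at every point.

Statements about germs, or about points "near" a base point, refer to all $A$-points centred in some neighbourhood **independent of $A$**.

**Lemma 3.1.** *Let $M\subset E\times V$ be an analytic germ with $\dim V<\infty$. If the projection $M\to E$ is compact, then $M$ is a germ of complex space.*

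*Proof.* On $M$ we have $z=\Theta(z,v)$, where $\Theta$ is an ambient map with compact derivative. The map $z-\Theta(z,v)$ has Fredholm derivative at the base point. Composing it with a projection onto the image of that derivative gives a submersion. Its zero locus is a finite-dimensional manifold containing $M$. Inside this manifold, $M$ is defined by a family of scalar holomorphic functions, and these generate a coherent ideal. ∎

### 3.2 Normal forms

Until the end of §5, fix a proper flat map $X\to S$ and a point $0\in S$. We shrink $S$ freely around $0$ and assume that it is locally closed in $\mathbb C^k$. Subscripts denote base change. If $(M,m_0)$ is a germ over $(S,0)$, we identify $X_0$ with the fibre of $X_M$ over $m_0$.

By flatness, every point of $X_0$ lies in a *chart*. This is an open set $O\subset X$ with a closed $S$-embedding $O\subset S\times D$, where $D\subset\mathbb C^n$ is open, and a resolution
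$$0\to\mathcal O^{n_l}\xrightarrow{d_l}\cdots\to\mathcal O^{n_1}\xrightarrow{d_1}\mathcal O_{S\times D}\to\mathcal O_O\to0\tag{1}$$
that stays exact after base change. We may assume that the matrices $d_p(s,\zeta)$ extend holomorphically to $s$ near $0$ in $\mathbb C^k$. For a subset $K\subset D$, write $X[K]=O\cap(S\times K)$.

**Lemma 3.2.** *Let $K$ be privileged for (1) at $s=0$. There are bounded operators $h_p(s):B(K)^{n_p}\to B(K)^{n_{p+1}}$ and $\pi(s):B(K)\to B(K)$, holomorphic in $s$, such that for $s\in S(A)$ near $0$,*
$$1=d_1h_0+\pi,\qquad \pi d_1=0,\qquad f=d_{p+1}h_pf\ \text{ if }p\ge1\text{ and }d_pf=0.$$

*Proof.* Let $N$ be a closed complement to the image of $d_1(0)$. Add $N$ to the complex $B(K)^{n_\bullet}$ in degree $1$, and map it to degree $0$ by inclusion. Call the new differential $\tilde d(s)$.

At $s=0$ this complex has a bounded contraction $\sigma$. So $u(s)=\tilde d(s)\sigma+\sigma\tilde d(s)$ is invertible near $0$. At $A$-points of $S$ we have $\tilde d^2=0$. Hence $u$ commutes with $\tilde d$ there, and $\sigma u^{-1}$ is a contraction.

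Let $(h_0,\pi)$ be its part in degree $0$, and let $h_p$ be its restriction to $B(K)^{n_p}$ for $p\geq1$. The identity $\pi d_1=0$ is the $N$-component of the contraction identity in degree $1$. The other identities are immediate. ∎

Let $s\in S(A)$, and let $f$ be a holomorphic function on $X_s$ near $X_s[K]$. By Theorem B it lifts to $\tilde f\in\mathcal O(K)\otimes A$, uniquely modulo the image of $d_1(s)$. Hence its *normal form*
$$\nu_K(f)=\pi(s)\tilde f\in B(K)\otimes A$$
is well defined and natural in $A$. It induces $f$ on $X_s[K^\circ]$.

### 3.3 Two lemmas on boxes

A *box* $Q\subset\mathbb C^n=\mathbb R^{2n}$ is a product of compact intervals, some of which may be points. Let $Q_\delta$ be its open $\delta$-neighbourhood in the maximum norm of $\mathbb R^{2n}$. A *cut* is a decomposition $Q=Q^-\cup Q^+$ along a hyperplane on which one real coordinate is constant. Put $Q^0=Q^-\cap Q^+$.

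For each cut there are bounded linear operators on spaces of bounded holomorphic functions,
$$\lambda^\pm:H^\infty(Q^0_\delta)\to H^\infty(Q^\pm_\delta),\qquad \lambda^+f-\lambda^-f=f.\tag{2}$$
Indeed, suppose the cut is $\operatorname{Re}\zeta_1=c$. Take a smooth function $\chi$ of $\operatorname{Re}\zeta_1$ that equals $0$ below $c-\delta/2$ and $1$ above $c+\delta/2$. Let $u$ be the Cauchy transform in $\zeta_1$ of $f\,\partial\chi/\partial\bar\zeta_1$, extended by zero. Set $\lambda^-f=u-\chi f$ and $\lambda^+f=u+(1-\chi)f$.

We use the following classical *bisection principle*. Let $\mathcal S$ be a sheaf of groups on $D$. Suppose that, for every cut of a box in $D$, each section over $Q^0$ equals $g^+(g^-)^{-1}$ with $g^\pm\in\mathcal S(Q^\pm)$. Then every $\mathcal S$-torsor is trivial on every box. If $\mathcal S$ is abelian, then $H^q(Q,\mathcal S)=0$ for all $q\ge1$.

To see this, note that a torsor which is trivial on both halves of a box is trivial on the box. A nontrivial torsor would therefore be nontrivial on a sequence of boxes shrinking to a point, which is impossible. For $q\ge2$, Mayer–Vietoris and induction on $q$ show that $H^q(Q)\to H^q(Q^-)\oplus H^q(Q^+)$ is injective, and the same argument applies.

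Now fix a chart and a germ $(M,m_0)$ over $(S,0)$. We may assume that $M\subset E$ and that $M\to S$ is induced by an ambient map $s(m)$.

**Lemma 3.3.** *Let $Q\subset D$ be a box. Every holomorphic function on $X_M$ near $X_0[Q]$ is induced by a holomorphic function on a neighbourhood of $\{m_0\}\times Q$ in $E\times D$.*

*Proof.* Restrict to $\{m_0\}\times D$ the sheaves of holomorphic functions on $E\times D$, on $M\times D$ and on $O_M$, the last extended by zero. This gives surjections $\mathcal H\to\mathcal A\to\mathcal B$ of sheaves on $D$. Let $\mathcal N=\ker(\mathcal H\to\mathcal A)$.

A section of $\mathcal H$ over a box $Q'$ is represented by a holomorphic map from a neighbourhood of $m_0$ to some $H^\infty(Q'_\delta)$. It lies in $\mathcal N$ exactly when, after shrinking, this map vanishes on $M$. The operators (2) preserve that condition. By bisection, $\mathcal H$ and $\mathcal N$ are acyclic on boxes. Hence so is $\mathcal A$, and $\mathcal H(Q)\to\mathcal A(Q)$ is onto.

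We claim that the complex
$$0\to\mathcal A^{n_l}\to\cdots\to\mathcal A^{n_1}\to\mathcal A\to\mathcal B\to0$$
is exact. Represent a cycle at $\zeta\in D$ by an ambient function $f$, and take a sufficiently small privileged neighbourhood $K$ of $\zeta$. In degree $p\ge1$, the function $h_p(s(m))f(m,\cdot)$ is a primitive, by Lemma 3.2. In degree $0$ we have $\pi(s(m))f(m,\cdot)=\nu_K(0)=0$ for all $m\in M(A)$ near $m_0$, so the same formula works.

Thus $\ker(\mathcal A\to\mathcal B)$ has a finite left resolution by sheaves acyclic on $Q$. It is therefore acyclic, and $\mathcal A(Q)\to\mathcal B(Q)$ is onto. ∎

Let $\mathcal G$ be the sheaf on $D$ of germs, along $O_0\times\{0\}$, of maps
$$O_M\times\mathbb C^r\to O_M\times\mathbb C^r,\qquad (y,t)\mapsto(y,t+N(y,t)),$$
where $N$ is holomorphic and vanishes on $O_0\times\mathbb C^r$. Its stalks outside $O_0$ are trivial. The inverse function theorem, applied to ambient extensions, shows that $\mathcal G$ is a sheaf of groups under composition.

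**Lemma 3.4.** *Every $\mathcal G$-torsor is trivial on every box.*

*Proof.* Take a cut and a section $g=t+N$ over $Q^0$. By Lemma 3.3 for $M\times\mathbb C^r$, the function $N$ has an ambient extension $\tilde N(m,\zeta,t)$ near $\{m_0\}\times Q^0\times\{0\}$. By Theorem B, $\tilde N(m_0,\zeta,t)=d_1(0,\zeta)b(\zeta,t)$ for some holomorphic $b$. Subtracting $d_1(s(m),\zeta)b(\zeta,t)$, we may assume that $\tilde N(m_0,\cdot,\cdot)=0$.

For small $\delta$, consider the equation
$$f=\tilde N(m,\cdot,t+\lambda^-f),\qquad f\in H^\infty(Q^0_\delta)^r.$$
The right side is holomorphic near $(m,t,f)=(m_0,0,0)$ and vanishes for $m=m_0$. The implicit function theorem gives a holomorphic solution $f(m,t)$ with $f(m_0,t)=0$.

Put $g^\pm=t+\lambda^\pm f\in\mathcal G(Q^\pm)$. Then $g\circ g^-=t+\lambda^-f+f=g^+$. Now apply bisection. ∎

## 4. Coordinates and frames

### 4.1 Coordinates of maps

Let $G\subset X$ be open, let $C\subset G_0$ be compact, and let $f_0:G_0\to Y$ be a map to a complex space. In suitable charts, choose finitely many privileged sets $K_\alpha$ and boxes $Q_\alpha\supset K_\alpha$ such that:

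- the open sets $X[K_\alpha^\circ]$ cover $C$;
- $X[Q_\alpha]\subset G$;
- $f_0(X_0[Q_\alpha])$ lies in an open set $Y_\alpha\subset Y$, identified with the zero locus of finitely many functions on an open subset of $\mathbb C^{N_\alpha}$.

For $s\in S(A)$, call $f:G_s\to Y$ *admissible* if $f(X_s[Q_\alpha])\subset Y_\alpha$ for all $\alpha$. This depends only on the restriction of $f$ over the centre of $s$. The *coordinates* of an admissible $f$ are
$$[f]=(\nu_{K_\alpha}(f))_\alpha\in E(A),\qquad E=\prod_\alpha B(K_\alpha)^{N_\alpha}.$$

**Lemma 4.1.** *Let $(M,m_0)$ be a germ over $(S,0)$, and let $f:G_M\to Y$ be a holomorphic extension of $f_0$. Then $f_m$ is admissible for $m$ near $m_0$, and $m\mapsto[f_m]$ is a compact holomorphic map.*

*Proof.* Admissibility follows from continuity and compactness. By Lemma 3.3, the components of $f$ near $X_0[Q_\alpha]$ lift to bounded holomorphic maps $\tilde f$ from an ambient neighbourhood of $m_0$ to $H^\infty((Q_\alpha)_\delta)$. Restriction to $B(K_\alpha)$ is compact by Montel's theorem. The coordinates are $\pi(s(m))(\tilde f(m)|_{K_\alpha})$, and $s(m)$ stays in a compact set. ∎

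**Imposing an identity.** Let $M$ be an analytic germ. Let $f,f'$ be holomorphic maps from a neighbourhood of $C$ in $X_M$ to a complex space, which agree near $C$ in $X_0$. Choose coordinates with $G$ sufficiently small. The equation $[f_m]=[f'_m]$ defines an analytic subgerm $M'$ with two properties:

- $f=f'$ near $C$ in $X_{M'}$;
- $M'$ contains every point $m$ near $m_0$ for which $f_m=f'_m$.

We say that $M'$ is obtained by *imposing $f=f'$ near $C$*.

We shall glue maps defined near finitely many compact sets $C_i\subset X_0$. Neighbourhoods of the $C_i$ in $X$ can be taken so small that their double and triple intersections lie in prescribed neighbourhoods of the corresponding intersections of the $C_i$. If the $C_i$ cover $X_0$, these neighbourhoods cover $X$ after shrinking $S$.

**Lemma 4.2.** *There are an analytic germ $H\subset S\times E$ at $(0,[f_0])$, an open set $G'$ with $C\subset G'\subset G$, and a holomorphic map $\mathrm{ev}:G'_H\to Y$ with the following property. If $f:G_s\to Y$ is admissible and $(s,[f])$ is near the base point, then $(s,[f])\in H(A)$, and the fibre of $\mathrm{ev}$ at this point is $f|_{G'_s}$.*

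*Proof.* Write $C=\bigcup C_\alpha$ with $C_\alpha\subset X_0[K_\alpha^\circ]$ compact. Over $S\times E$ we have evaluation maps $e_\alpha:X[K_\alpha^\circ]\times E\to\mathbb C^{N_\alpha}$. First impose, near $C_\alpha$, that $e_\alpha$ satisfies the equations of $Y_\alpha$. The $e_\alpha$ are then maps to $Y$. Next impose $e_\alpha=e_\beta$ near $C_\alpha\cap C_\beta$, and glue.

At a point $(s,[f])$, each $e_\alpha$ is a restriction of $f$, so all the imposed identities hold there. ∎

### 4.2 Frames

Fix an atlas $U\to\mathcal Y$, with groupoid $R=U\times_{\mathcal Y}U$. We write its multiplication from left to right. For a parameter space $N$, define $\mathcal Y(N)$ by stackifying
$$\operatorname{Hol}(N,R)\rightrightarrows\operatorname{Hol}(N,U)$$
for open covers. Thus objects are given by holomorphic $R$-valued cocycles. For complex spaces this recovers $\mathcal Y$, since smooth surjections have local sections.

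A *frame* of an object over an open set is a holomorphic map $u$ from that set to $U$, together with an isomorphism between the object defined by $u$ and the given one. Frames exist locally. Two frames $p,q$ have a transition map $\langle p,q\rangle$ with values in $R$. For fixed $p$, the rule $q\mapsto\langle p,q\rangle$ identifies frames with holomorphic maps to $R$ whose source is $u_p$.

In §§4–5, a *family* over a parameter space $M\to S$ means an object of $\mathcal Y(X_M)$.

**Lemma 4.3.** *Let $\xi,\xi'$ be families over an analytic germ $M$, and let $\theta_0$ be an isomorphism of their central fibres. There are a Banach space $F$, an analytic germ $I\subset M\times F$, and an isomorphism $\theta^I:\xi_I\to\xi'_I$ extending $\theta_0$, such that:*

1. *a point $y\in I(A)$ is determined by its image in $M(A)$ and by $\theta^I_y$;*
2. *for any map of germs $M'\to M$, every isomorphism $\xi_{M'}\to\xi'_{M'}$ extending $\theta_0$ is induced by a holomorphic lift $M'\to I$ whose $F$-component is compact.*

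*Proof.* Cover $X$ by finitely many open sets $G_i$ such that, after shrinking $M$, the families have frames $p_i,p'_i$ on $(G_i)_M$. Choose compact sets $C_i\subset G_i\cap X_0$ covering $X_0$. An isomorphism $\theta$ is equivalent to a collection of maps $h_i=\langle\theta p_i,p'_i\rangle$, with source $u_{p_i}$ and target $u_{p'_i}$, satisfying
$$\langle p_i,p_j\rangle h_j=h_i\langle p'_i,p'_j\rangle.$$

Apply Lemma 4.2 to the maps $h_i$ belonging to $\theta_0$, and take the fibre product over $S$ of $M$ and the resulting germs. Impose the source and target conditions near $C_i$. Then impose the displayed condition near $C_i\cap C_j$. We obtain an analytic germ $I'\subset M\times F$ with an isomorphism $\theta'$ on all of $X_{I'}$.

By Lemma 4.1, the map $c(y)=([\langle\theta'_yp_i,p'_i\rangle])_i$ is holomorphic on $I'$. Define $I\subset I'$ by requiring that the $F$-component of $y$ equal $c(y)$. Then assertion 1 holds.

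In assertion 2, the coordinates of the given isomorphism form a compact holomorphic map, by Lemma 4.1. They satisfy all the imposed identities, so they define a map to $I'$. This map pulls $\theta'$ back to the given isomorphism, since the two agree on an open cover. Hence it lands in $I$. ∎

Let $\xi_0\in\mathcal Y(X_0)$. A *tube* over a chart $O$ is an open embedding
$$\tau_0:O_0\times\mathbb B^r\to X_0\times_{\mathcal Y}U$$
over $X_0$, where $\mathbb B^r\subset\mathbb C^r$ is a ball around $0$. Tubes exist near every point, because $X_0\times_{\mathcal Y}U\to X_0$ is smooth and surjective. We regard $\tau_0$ as a frame of the pullback of $\xi_0$.

**Lemma 4.4.** *Let $\xi$ be a family over a germ $M$ with central fibre $\xi_0$, and let $Q\subset D$ be a box. Near $X_0[Q]\times\{0\}$, the tube $\tau_0$ extends to a frame $\tau$ of the pullback of $\xi$ to $X_M\times\mathbb C^r$.*

*Proof.* By Lemma 3.4, it suffices to show that the germs of extensions form a $\mathcal G$-torsor under precomposition.

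Near $x\in O_0$, choose a frame $p$ of $\xi$. Near $\langle p,\tau_0\rangle(x,0)$, identify the source map $R\to U$ with a projection from an open subset of $U\times\mathbb C^r$. Frames near $\tau_0(x,0)$ then correspond to $\mathbb C^r$-valued functions. The function $\varphi_0(x,t)$ corresponding to $\tau_0$ has invertible $t$-derivative.

Local extensions $\varphi$ of $\varphi_0$ exist. By the inverse function theorem, each gives an isomorphism of germs $(y,t)\mapsto(y,\varphi(y,t))$ over $X_M$. So any two extensions differ by a unique element of $\mathcal G_x$. ∎

## 5. Proof of Theorem D

Fix $\xi_0\in\mathcal Y(X_0)$. We construct a complex space $W$ and a smooth map $W\to\operatorname{Map}_S(X,\mathcal Y)$ whose image contains $\xi_0$. The disjoint union of these spaces, over all points of $S$ and all isomorphism classes of $\xi_0$, is then an atlas.

### Step 1. The space of cocycles

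Choose finitely many tubes $\tau_{i,0}$, and boxes $Q_i$ in their charts, such that the sets $G_i=X[Q_i^\circ]$ cover $X$. Choose compact sets $C_i\subset G_i\cap X_0$ covering $X_0$.

A *framed family* $(\eta,p)$ is a family with frames $p_i$ over the $G_i$. The frames $p_i^0=\tau_{i,0}(\cdot,0)$ make $\xi_0$ a framed family.

Apply Lemma 4.2 to each map $\langle p_i^0,p_j^0\rangle$, with open set $G_i\cap G_j$ and compact set $C_i\cap C_j$. A framed family over $s\in S(A)$ with admissible transition maps then has coordinates
$$z(\eta,p)=\big(s,([\langle p_i,p_j\rangle])_{i,j}\big)\in\mathbb E(A)$$
in a fixed Banach space $\mathbb E$. Put $z_0=z(\xi_0,p^0)$.

On the fibre product over $S$ of the germs from Lemma 4.2, we have evaluation maps $g_{ij}$. Let $u_i$ be the source of $g_{ii}$. Impose near $C_i\cap C_j$ that $g_{ij}$ has source $u_i$ and target $u_j$. Then impose $g_{ij}g_{jk}=g_{ik}$ near $C_i\cap C_j\cap C_k$.

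We obtain an analytic germ $(Z,z_0)\subset\mathbb E$ and a cocycle on a smaller open cover $(G'_i)_Z$ of $X_Z$. It defines a family $\xi$ over $Z$, with tautological frames on that cover. The construction and Lemma 4.1 give two properties.

**(Z1)** Let $(\eta,p)$ be an admissible framed family over $A$, with $z=z(\eta,p)$ near $z_0$. Then $z\in Z(A)$. There is a unique isomorphism $\mathrm{can}:\eta\to\xi_z$ taking each $p_i|_{G'_i}$ to the tautological frame. Both $z$ and $\mathrm{can}$ are compatible with change of $A$ and with isomorphisms of framed families.

**(Z2)** For a framed family over a germ $M$ with central fibre $(\xi_0,p^0)$, these data form a compact holomorphic map $M\to Z$ and an isomorphism of families over $M$.

We identify $\xi_{z_0}$ with $\xi_0$ by $\mathrm{can}$.

### Step 2. A finite-dimensional fixed locus

By Lemma 4.4, extend the tubes to frames $\tau_i$ for the family $\xi$ over $Z$. Let $V=\mathbb C^\ell$, and let $a_{i1},\dots,a_{i\ell}$ be holomorphic maps from a neighbourhood of $Q_i$ to $\mathbb C^{r_i}$, where $r_i$ is the fibre dimension of the $i$-th tube. We choose $\ell$ and these maps in Step 3. The frames
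$$p_i(z,v)=\tau_i\Big(z,\ \cdot\ ,\sum_\mu v_\mu a_{i\mu}(\cdot)\Big)$$
make the pullback of $\xi$ to the germ $Z\times V$ a framed family. By (Z2) we get a compact holomorphic map and an isomorphism of families,
$$\Theta:Z\times V\to Z,\qquad \gamma(z,v):\xi_z\to\xi_{\Theta(z,v)},$$
with $\Theta(z_0,0)=z_0$ and $\gamma(z_0,0)=\mathrm{id}$.

Apply Lemma 4.3 to the two pullbacks of $\xi$ to $Z\times_SZ$, with $\theta_0=\mathrm{id}$. This gives an analytic germ $I\subset\mathbb E\times\mathbb F$, where $\mathbb F=\mathbb E\times F$. We write its points as $(z_1,z_2,\theta)$, with $\theta:\xi_{z_1}\to\xi_{z_2}$. The same lemma gives holomorphic maps
$$\iota:Z\to I,\qquad \iota z=(z,z,\mathrm{id}),$$
$$\kappa:I\times V\to I,\qquad \kappa\big((z_1,z_2,\theta),v\big)=\big(z_1,\Theta(z_2,v),\gamma(z_2,v)\circ\theta\big).$$
The $\mathbb F$-component of $\kappa$ is compact. Let $\tilde\kappa$ be an ambient map with relatively compact image that induces it.

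Define an analytic germ $W\subset Z\times V$ at $w_0=(z_0,0)$ by the equation $\kappa(\iota z,v)=\iota z$. Equivalently,
$$W=\{(z,v):\ \Theta(z,v)=z,\ \gamma(z,v)=\mathrm{id}\}.$$
By Lemma 3.1, $W$ is a germ of complex space. The pullback of $\xi$ defines a map $W\to\operatorname{Map}_S(X,\mathcal Y)$ sending $w_0$ to $\xi_0$.

Write $I=\Phi^{-1}(0)$. For $z\in Z(\mathbb C)$, let $\Lambda_z\subset\mathbb F$ be the kernel of the partial derivative of $\Phi$ along $\mathbb F$ at $\iota z$. For $w=(z,v)\in W(\mathbb C)$, let
$$L_w:\mathbb F\to\mathbb F,\qquad J_w:V\to\mathbb F$$
be the partial derivatives of $\tilde\kappa$ at $(\iota z,v)$. They are norm-continuous in $w$, and $L_w$ is compact. Applying $\kappa$ to $\mathbb C[\epsilon]$-points, where $\epsilon^2=0$, shows that
$$L_w\Lambda_z\subset\Lambda_z,\qquad J_wV\subset\Lambda_z.$$
We use the subscript $0$ at the base point.

### Step 3. The choice of $V$

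The compact operator $L_0|_{\Lambda_0}$ depends only on $\kappa(\cdot,0)$. It is therefore independent of $V$ and of the $a_{i\mu}$. Choose a basis $x_1,\dots,x_\ell$ of a complement of $(1-L_0)\Lambda_0$ in $\Lambda_0$. This fixes $\ell$.

Write the $\mathbb C[\epsilon]$-point $\iota z_0+\epsilon x_\mu$ of $I$ as $(z_0,z_\mu,\theta_\mu)$. It lies over the constant point $0$ of $S$. Then $\theta_\mu^{-1}p_i(z_\mu,0)$ is a frame of the constant first-order deformation of $\xi_0$. It is defined near $X_0[Q_i]$ and reduces to $p_i^0$.

Since $\tau_{i,0}$ is an open embedding, this frame equals $\tau_{i,0}(\cdot,\epsilon a_{i\mu})$ for a holomorphic map $a_{i\mu}$ defined near $X_0[Q_i]$ in $X_0$. Extend $a_{i\mu}$ to a neighbourhood of $Q_i$ by Theorem B, and use these maps in Step 2.

Let $e_\mu$ be the standard basis of $V$. By construction, $\theta_\mu$ takes the frames $p_i(z_0,\epsilon e_\mu)$ to the frames $p_i(z_\mu,0)$. By (Z1),
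$$\Theta(z_0,\epsilon e_\mu)=\Theta(z_\mu,0),\qquad \gamma(z_0,\epsilon e_\mu)=\gamma(z_\mu,0)\circ\theta_\mu.$$
These equations say that $J_0e_\mu=L_0x_\mu$. Since $L_0x_\mu\equiv x_\mu$ modulo $(1-L_0)\Lambda_0$, the map $J_0$ is injective and
$$\Lambda_0=(1-L_0)\Lambda_0\oplus J_0V.\tag{3}$$

### Step 4. Surjectivity at nearby points

We claim that, for all $w=(z,v)\in W(\mathbb C)$ near $w_0$,
$$\Lambda_z=(1-L_w)\Lambda_z+J_wV.\tag{4}$$

The operator $1-L_0$ on $\Lambda_0$ has index zero, so its kernel has dimension $\ell$. Choose a bounded linear map $\beta:\mathbb F\to V$ that is injective on this kernel. Put $L'_w=L_w+J_w\beta$. This is a compact operator preserving $\Lambda_z$. By (3), $1-L'_0$ is injective on $\Lambda_0$.

Suppose there were points $w_n=(z_n,v_n)\to w_0$ and unit vectors $y_n\in\Lambda_{z_n}$ with $y_n=L'_{w_n}y_n$. Then $y_n-L'_0y_n\to0$. By compactness of $L'_0$, a subsequence of $(y_n)$ converges to a unit vector fixed by $L'_0$. This vector lies in $\Lambda_0$, because the derivative of $\Phi$ is continuous. That is a contradiction.

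Hence $1-L'_w$ is injective on the Banach space $\Lambda_z$ for $w$ near $w_0$. By the Fredholm alternative it is surjective, which proves (4). Shrink $W$ so that (4) holds everywhere.

### Step 5. Smoothness

Let $A'\to A$ be a small extension with kernel $\mathbb C\epsilon$. Let $(z,v)\in W(A)$ have an arbitrary centre $w=(\bar z,\bar v)$. Let $\eta$ be a family over a point $s'\in S(A')$ lifting the image of $z$, with a given identification $\eta|_A=\xi_z$. We must lift $(z,v)$ and this identification to $A'$.

Frames of $\eta$ are sections of the smooth map $X_{s'}\times_{\mathcal Y}U\to X_{s'}$. So the local lifts of $p_i(z,v)$ form a torsor under a coherent sheaf on the fibre of $G_i$ over the centre of $s'$. That fibre is Stein, being closed in an open box. Hence there are lifts $p'_i$ on all of $(G_i)_{s'}$.

The framed family $(\eta,p')$ is admissible, and its coordinates $z_1$ reduce to $\Theta(z,v)=z$. By (Z1), $z_1\in Z(A')$, and $\mathrm{can}:\eta\to\xi_{z_1}$ reduces to $\gamma(z,v)=\mathrm{id}$.

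Choose any lift $v_1$ of $v$. The points $\kappa(\iota z_1,v_1)$ and $\iota z_1$ of $I(A')$ have the same first component and the same reduction to $A$. Hence
$$\kappa(\iota z_1,v_1)=\iota z_1+\epsilon b,\qquad b\in\Lambda_{\bar z}.$$
By (4), there are $x\in\Lambda_{\bar z}$ and $u\in V$ with $x-L_wx-J_wu=b$. Put $y=\iota z_1+\epsilon x$ and $v'=v_1+\epsilon u$. Since $\epsilon\,\mathfrak m_{A'}=0$, Taylor's formula gives $y\in I(A')$ and
$$\kappa(y,v')=\iota z_1+\epsilon(b+L_wx+J_wu)=y.$$

Write $y=(z_1,z',\theta)$. The last equation says that $\Theta(z',v')=z'$ and $\gamma(z',v')\circ\theta=\theta$. So $(z',v')$ is a point of $W(A')$ lifting $(z,v)$. The isomorphism $\theta\circ\mathrm{can}:\eta\to\xi_{z'}$ lifts the given identification.

The map $W\to\operatorname{Map}_S(X,\mathcal Y)$ is representable by §2, and it has the lifting property at every point. It is therefore smooth. This proves Theorem D. ∎

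## 6. Logarithmic spaces

For a log structure $\mathcal N$, write $\overline{\mathcal N}=\mathcal N/\mathcal O^*$. For a fine monoid $P$, let $\mathbb A_P$ be the analytic spectrum of $\mathbb C[P]$. From now on, "chart" has its logarithmic meaning. The next two lemmas are analytic versions of results of Olsson [Ol].

**Lemma 6.1.** *Let $\mathcal M,\mathcal N$ be fine log structures on a complex space $T$. The functor $T'\mapsto\operatorname{Hom}(\mathcal M_{T'},\mathcal N_{T'})$ is represented by a complex space over $T$.*

*Proof.* The étalé space $T_1$ of $\overline{\mathcal N}$ is locally homeomorphic to $T$, so it is a complex space over $T$. Formation of $\overline{\mathcal N}$ commutes with pullback. Hence $T_1$ represents $T'\mapsto\Gamma(T',\overline{\mathcal N}_{T'})$.

By integrality, the lifts to $\mathcal N_{T_1}$ of the tautological section form an $\mathcal O^*$-torsor. Its total space $\mathbf N$ represents $T'\mapsto\Gamma(T',\mathcal N_{T'})$. By Yoneda's lemma, the monoid law and the structure map give holomorphic maps $\mathbf N\times_T\mathbf N\to\mathbf N$ and $\mathbf N\to\mathbb C$.

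The assertion is local on $T$, so we may assume that $\mathcal M$ has a chart by a fine monoid $P$. Such a monoid is finitely presented. A morphism $\mathcal M_{T'}\to\mathcal N_{T'}$ is the same as a homomorphism $P\to\Gamma(T',\mathcal N_{T'})$ compatible with the maps to $\mathcal O_{T'}$. The functor is therefore a finite limit of complex spaces. ∎

**Lemma 6.2.** *The stack $\mathcal Log$ of fine log structures is Artin.*

*Proof.* Its diagonal is representable by Lemma 6.1. The map $\coprod_P\mathbb A_P\to\mathcal Log$ is surjective, because charts exist locally.

For smoothness, let $A'\to A$ be a small extension. Let $\mathcal N'$ be a fine log structure over $A'$, with restriction $\mathcal N$ over $A$, and let $P\to\mathcal N$ be a chart. We must lift the chart.

The surjection $\mathcal N'^{gp}\to\mathcal N^{gp}$ has the divisible kernel $1+\mathbb C\epsilon$, so it splits. The preimage of $\mathcal N$ is $\mathcal N'$. Thus the chart lifts to a homomorphism $P\to\mathcal N'$. The resulting map from the associated log structure to $\mathcal N'$ is an isomorphism modulo units. By integrality it is an isomorphism. ∎

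### Proof of Theorem A

We use a formal fact. If a stack maps to an Artin stack, and all its base changes to complex spaces are Artin, then it is Artin. Indeed, its Isom sheaves are representable over those of the target, and an atlas of its base change to an atlas is an atlas.

Let $\mathfrak M_1$ be the stack of proper flat maps $X\to T$ with a fine log structure on $X$. It maps to the Artin stack $\mathfrak C$. Its base change along a family $X\to T$ is $\operatorname{Map}_T(X,\mathcal Log)$. By Theorem D and Lemma 6.2, $\mathfrak M_1$ is Artin.

Next let $X,X'$ be fine log spaces whose underlying spaces lie over $T$, with $\underline X\to T$ proper and flat. By Lemma 6.1, a complex space $H$ over $\underline X\times_T\underline X'$ represents the morphisms $\mathrm{pr}_2^*\mathcal M_{X'}\to\mathrm{pr}_1^*\mathcal M_X$. Log morphisms $X_{T'}\to X'_{T'}$ over the complex space $T'$ are exactly the sections of $H_{T'}\to\underline X_{T'}$. By Lemma 2.1, they are represented by a complex space $\operatorname{Mor}_T(X,X')$.

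Finally, consider the forgetful map
$$\mathfrak M(\mathsf D,Y/\Sigma)\to\underline\Sigma\times\prod_{d\in\mathsf D}\mathfrak M_1.$$
Its base change to a complex space $T$ parametrizes a point of $\operatorname{Mor}_T(X_d,Y_T)$ for each object and a point of $\operatorname{Mor}_T(X_d,X_{d'})$ for each generating arrow, subject to finitely many commutativity relations. This is a finite limit of complex spaces. The formal fact now proves the theorem. ∎

### Proof of Corollary B

The argument works for any Artin stack $\mathfrak M$. A smooth map to $\mathfrak M$ is versal at every point, since a section of a smooth map extends from a closed subgerm.

Take an atlas $W_1\to\mathfrak M$ and a point $w$ over the given point. Let $\mathbf s,\mathbf t$ be the source and target maps of $W_1\times_{\mathfrak M}W_1$, and let $\mathbf e$ be its unit. Put $N=d\mathbf t(\ker d\mathbf s)\subset T_wW_1$, with derivatives taken at $\mathbf e(w)$.

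Every first-order deformation comes from $T_wW_1$. Two vectors give isomorphic deformations exactly when they are the source and target of a tangent vector at $\mathbf e(w)$. Subtracting a vector in the image of $d\mathbf e$ shows that this happens exactly when their difference lies in $N$.

Choose $f:(W_1,w)\to(\mathbb C^c,0)$ with $df|_N$ bijective, and set $W=f^{-1}(0)$. Then $T_wW$ is a complement of $N$. So it maps bijectively to the classes of first-order deformations.

After shrinking $W_1$, the derivative of $f\circ\mathbf t$ is surjective on $\ker d\mathbf s$ at $\mathbf e(w')$ for every $w'\in W_1$. Let $T\to\mathfrak M$ be any map. A point of $T\times_{\mathfrak M}W_1$ over $(t,w')$ identifies the fibre over $t$ with $\mathbf s^{-1}(w')$, and the point itself corresponds to $\mathbf e(w')$. Hence $f$ is a submersion along the fibres of the smooth map $T\times_{\mathfrak M}W_1\to T$. Its zero locus is therefore smooth over $T$. This shows that $W\to\mathfrak M$ is smooth and proves the first assertion.

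Now suppose $T\to\mathfrak M$ is versal at $t$, and let $W_1$ again be a full atlas. By the lifting criterion, $T\times_{\mathfrak M}W_1\to W_1$ is smooth on an open neighbourhood $\Omega$ of a point over $t$. The image $T'$ of $\Omega$ in $T$ is open, and both $\Omega\to T'$ and $\Omega\to\mathfrak M$ are smooth. Every $A$-point of $T'$ lifts to $\Omega$. So $T'\to\mathfrak M$ has the lifting property and is smooth. ∎

### Proof of Corollary C

We use K. Kato's chart criterion ([KK, 3.5], [Og, IV.3.3.1]; see [IKN] for complex spaces). Given a fine chart $P_0$ of the base, a morphism $X\to T$ is log smooth if and only if, locally on $X$, it has a fine chart $P_0\hookrightarrow P$ for which $\underline X\to\underline T\times_{\mathbb A_{P_0}}\mathbb A_P$ is smooth.

Integral log smooth morphisms are flat [KK, 4.1, 4.5], so the proper ones belong to our stack. Both properties are preserved by our base changes.

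Let $X\to T$ be a family, where $T$ has the log structure pulled back from $\Sigma$. Suppose the fibre $X_t$ is integral and log smooth. Integrality is an open condition on the stalks of $\overline{\mathcal M}$, so it holds near $X_t$.

Fix a chart $P_0$ near $t$. At $x\in X_t$, choose a chart $P_0\hookrightarrow P$ for the fibre as in the criterion. The surjection $\mathcal M^{gp}_{X,x}\to\mathcal M^{gp}_{X_t,x}$ has kernel $1+\mathfrak m_t\mathcal O_{X,x}$. This group is divisible, hence injective. So the map $P^{gp}\to\mathcal M^{gp}_{X_t,x}$ has a lift extending the given map on $P_0^{gp}$.

The lift maps $P$ into $\mathcal M_{X,x}$ and induces the same map to $\overline{\mathcal M}_{X,x}$. It is therefore a chart near $x$. The map $\underline X\to\underline T\times_{\mathbb A_{P_0}}\mathbb A_P$ is smooth on the fibre over $t$, and $\underline X$ is flat over $\underline T$. By the fibrewise flatness criterion, this map is flat at $x$, hence smooth at $x$.

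Thus the family is integral and log smooth near $X_t$. By properness, it is so over a neighbourhood of $t$. ∎

### Proof of Proposition E

A log structure is *coherent* if it locally has a chart by a finitely generated monoid, not necessarily integral. A deformation is *complete* if every deformation is a pullback of it.

Let $A=\mathbb C[\epsilon]/(\epsilon^2)$, and let $\Gamma\subset1+\mathbb C\epsilon$ be a finitely generated subgroup. Its rank can be arbitrarily large. Consider the monoid $\Gamma\sqcup\{e,e^2,\dots\}$, where $\gamma e=e$ for all $\gamma\in\Gamma$. Map it to $A$ by the inclusion on $\Gamma$ and by $e\mapsto0$. The associated log structure $\mathcal M_\Gamma$ is coherent and restricts to the standard log point $\mathbb N\oplus\mathbb C^*$. All the units in $\Gamma$ fix $e\in\mathcal M_\Gamma$.

A flat deformation of a reduced point is isomorphic to its base. So a complete deformation would be a coherent log structure on a germ, with a chart $P$ having some number $n$ of generators.

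Consider any pullback to $A$, given by $\beta:P\to A$. The units in $\beta(P)$ generate a subgroup $H\subset A^*$ of rank at most $n$. The associated log structure $P\oplus_{\beta^{-1}(A^*)}A^*$ has a homomorphism to $A^*/H$ that is trivial on $P$ and is the quotient map on $A^*$. Hence every unit that fixes an element lies in $H$.

It follows that $\mathcal M_\Gamma$ is not a pullback when $\operatorname{rank}\Gamma>n$. ∎

## References

- [Bi] J. Bingener, *Offenheit der Versalität in der analytischen Geometrie*, Math. Z. 173 (1980).
- [Ca] R. Caputo, *Analytic semi-universal deformations in logarithmic complex geometry*, arXiv:2006.11877.
- [D1] A. Douady, *Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné*, Ann. Inst. Fourier 16 (1966).
- [D2] A. Douady, *Le problème des modules locaux pour les espaces C-analytiques compacts*, Ann. Sci. ÉNS 7 (1974).
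- [En] P. Engel, *Polync varieties and multiparameter Kulikov models*, arXiv:2601.21871.
- [Fl] H. Flenner, *Ein Kriterium für die Offenheit der Versalität*, Math. Z. 178 (1981).
- [FK] O. Forster, K. Knorr, *Über die Deformationen von Vektorraumbündeln auf kompakten komplexen Räumen*, Math. Ann. 209 (1974).
- [Gr] H. Grauert, *Der Satz von Kuranishi für kompakte komplexe Räume*, Invent. Math. 25 (1974).
- [GR] H. Grauert, R. Remmert, *Theory of Stein Spaces*, Springer, 1979.
- [HR] J. Hall, D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).
- [HP] J. Holstein, M. Porta, *Analytification of mapping stacks*, arXiv:1812.09300.
- [IKN] L. Illusie, K. Kato, C. Nakayama, *Quasi-unipotent logarithmic Riemann–Hilbert correspondences*, J. Math. Sci. Univ. Tokyo 12 (2005).
- [KF] F. Kato, *Log smooth deformation theory*, Tôhoku Math. J. 48 (1996).
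- [KK] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
- [Og] A. Ogus, *Lectures on Logarithmic Algebraic Geometry*, Cambridge Univ. Press, 2018.
- [Ol] M. Olsson, *Logarithmic geometry and algebraic stacks*, Ann. Sci. ÉNS 36 (2003).
- [PY] M. Porta, T. Y. Yu, *Representability theorem in derived analytic geometry*, J. Eur. Math. Soc. 22 (2020).
- [Po] G. Pourcin, *Théorème de Douady au-dessus de S*, Ann. Scuola Norm. Sup. Pisa 23 (1969).
- [RS] H. Ruddat, B. Siebert, *Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations*, Publ. Math. IHÉS 132 (2020).
- [Sa] R. Savage, *A bornological perspective on the representability of derived moduli stacks of solutions to PDEs*, arXiv:2604.24164.
- [Wa] Q. Wang, *The relative GAGA theorem and an application to the analytic mapping stacks*, arXiv:2601.12299.
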